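\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition2}{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Homogeneous quantum cellular automata and Hamiltonian dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the time evolution of a translation invariant spin system with finite range interactions is a limit of quantum cellular automata which commute with all translations. Neither ancillas nor a larger unit cell are needed. The result holds in every dimension, on every infinite Cayley graph, and in the presence of point symmetries. On $\Z^d$, the overhead is polynomial and the gates have logarithmic size. We also show that for some nearest neighbour interactions, no family of translation invariant automata of bounded range agrees with the evolution even to first order in time.
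\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the passage from continuous to discrete time in a quantum spin system whose sites are all alike. The classes of dynamics involved are related as follows.
\[
\begin{tikzcd}[column sep=small]
\{\text{homogeneous circuits}\}\ar[r,hook]\ar[d,hook]&\{\text{products of invariant time evolutions}\}\ar[d,hook]\\
\{\text{homogeneous cellular automata}\}\ar[r,hook]&\{\text{equivariant automorphisms}\}
\end{tikzcd}
\]
We will show that the upper arrow has dense image. A homogeneous quantum cellular automaton, in the sense of Schumacher--Werner \cite{SW}, is a time step which
\begin{itemize}
\item[1)] is an automorphism of the given algebra of observables;
\item[2)] propagates observables over a strictly bounded distance;
\item[3)] commutes with every translation, including those by a single site.
\end{itemize}
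The evolution generated by a translation invariant Hamiltonian satisfies 1) and 3), but in general it satisfies 2) only up to exponential tails \cite{LR}. Can it be approximated by time steps having all three properties?

The standard approximations give up one of them. The Trotter schemes of Lloyd \cite{Ll} and the block schemes of Osborne \cite{Os} and Haah--Hastings--Kothari--Low \cite{HHKL} partition the lattice, and so they commute only with a sublattice of translations. Ranard--Walter--Witteveen \cite{RWW} proved that every approximately locality preserving automorphism of a spin chain is a limit of cellular automata, and their construction also uses a partition into blocks. The cluster expansions of Vanhecke--Vanderstraeten--Verstraete \cite{VVV} keep the spatial symmetries but are not exactly unitary. There is also evidence for a negative answer. Meyer \cite{Me} showed that a banded unitary on $\ell^2(\Z)$ which commutes with the shift is a phase times a power of the shift, and for this reason he passed to period two. Kraus--Wolf--Cirac \cite{KWC} found obstructions to exact translation invariant simulation on finite rings. The question is implicit in this literature, although we do not know a place where it is formally stated. For the opposite passage, from automata to Hamiltonians, see \cite{ZFFM}.

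We work on an infinite graph $X$ with a group $G$ of symmetries, which is transitive and has finite stabilizers. Each site carries a $q$-dimensional Hilbert space. We write $\A_r$ for the algebra of observables in the ball of radius $r$ about a base point, and $V(r)$ for the volume of this ball. Our automata are built from the following elements, as in the commuting unitary construction of \cite{SW}.

\begin{definition2}[Definition~\ref{def:commuting}]
A local self-adjoint element $k$ is \emph{commuting} if $[k,g(k)]=0$ for all $g\in G$. Conjugation by $\prod_{g\in G}e^{ig(k)}$ is then called a \emph{layer}. A \emph{homogeneous circuit} is a finite composition of layers.
\end{definition2}

Being commuting is a strong condition. Nevertheless, every local observable is very close to a sum of commuting elements.

\begin{theoremA}[Theorem~\ref{thm:A}]
There are constants $C,c>0$ with the following property. For each $\rho\geq1$ and each self-adjoint $h\in\A_\rho$, there are commuting elements $k_1,\dots,k_N\in\A_{28\rho}$ such that
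\[
\|h-(k_1+\dots+k_N)\|\leq Ce^{-cV(\rho)}\|h\|.
\]
\end{theoremA}

The proof begins with the marker method of symbolic dynamics \cite{He,Kr,BLR}. We let $h$ act only when it is surrounded by a given aperiodic pattern. The periodic patterns are rare, but the projection onto them has norm one, and so they cannot simply be discarded. We make this projection small in norm by averaging it over homogeneous phase gates which are diagonal in the complementary basis. That periodic points can disappear in the noncommutative setting is familiar from the Rokhlin property of the shift \cite{BKRS}.

Theorem A answers the question above. Convergence of automorphisms always means pointwise convergence in norm.

\begin{theoremB}[Theorems~\ref{thm:B} and~\ref{thm:quant}]
The time evolution of a $G$-invariant finite range interaction is, at each time, a limit of homogeneous circuits. On $\Z^d$, time $T$ and error $1/T$ on single-site observables are reached with $T^{O(1)}$ layers, whose gates act on $O(\log T)$ sites.
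\end{theoremB}

In a Trotter scheme with a larger unit cell, the gates have bounded size. Our last result shows that this is impossible for homogeneous product formulas. It also shows that on $\Z^d$ the rate in Theorem A is optimal up to the constants.

\begin{theoremC}[Theorem~\ref{thm:C}]
Let $X=G=\Z^d$. Let $h=a\otimes b$ act on two neighbouring sites, where $a$ and $b$ are self-adjoint and $ab\neq ba$. Then the distance from $h$ to any sum of commuting elements of $\A_R$, $R\geq1$, is at least $q^{-V(R)}\|ab-ba\|$. Moreover, no family of homogeneous cellular automata of bounded range agrees to first order with the time evolution of $h$.
\end{theoremC}

We do not know whether the lower arrow of the diagram has dense image. Corollary~\ref{cor:stable} gives a stable version of this for automorphisms with summable tails.

Section~\ref{sec:rec} fixes the notation and states the analytic results that we quote. In Section~\ref{sec:comm}, we construct commuting elements and prove Theorem A. Section~\ref{sec:dyn} treats time evolutions, and Section~\ref{sec:obs} the obstruction. Section~\ref{sec:ex} contains two examples on the qubit chain.

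All radii are non-negative integers, and $q\geq2$ is fixed.

\section{Recollections on lattices, cellular automata and time evolutions}\label{sec:rec}

This section sets up the framework. We refer to \cite{BR} for quantum spin systems and to \cite{SW} for cellular automata.

\subsection{Lattices}
Let $X$ be an infinite, connected, locally finite graph, with graph metric $d(-,-)$. Let $G\subseteq\Aut(X)$ be a subgroup which is transitive on the vertices and has finite vertex stabilizers. For instance, $X$ may be a Cayley graph of an infinite finitely generated group $G$, or the cubic, honeycomb or kagome lattice with its full space group.

Fix a vertex $o$, and let $s$ be the order of its stabilizer. Write $B(y,r)$ for the closed ball of radius $r$ about $y$, and put $B_r=B(o,r)$ and $V(r)=|B_r|$. Then $V(r)$ tends to infinity, and
\begin{equation}\label{eq:vol}
V(r+r')\leq V(r)V(r'),\qquad |\{g\in G: d(o,go)\leq r\}|=sV(r).
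\end{equation}

\begin{lemma}\label{lem:moved}
There are $r_0\geq1$ and $\kappa>0$ with the following property. For $\rho\geq r_0$ and $1\neq g\in G$, each ball of radius $\rho$ contains a set $M$ such that $M\cap gM=\emptyset$ and $|M|\geq\kappa V(\rho)$.
\end{lemma}
\begin{proof}
Choose $r_0\geq1$ such that each non-trivial element of the finite stabilizer of $o$ moves a point of $B_{r_0}$. By transitivity, each $g\neq1$ then moves a point in every ball of radius $r_0$. Let $M_0$ be the set of points of $B(y,\rho)$ moved by $g$. The balls of radius $r_0$ about the points of $M_0$ cover $B(y,\rho-r_0)$. Hence
\[
|M_0|\geq V(\rho-r_0)/V(r_0)\geq V(\rho)/V(r_0)^2.
\]
Let $M\subseteq M_0$ be maximal with $M\cap gM=\emptyset$. Then $M_0\subseteq M\cup gM\cup g^{-1}M$. So we can take $\kappa=1/(3V(r_0)^2)$.
\end{proof}

\subsection{Cellular automata}
For a finite set $Z\subseteq X$, put $\A(Z)=\bigotimes_{x\in Z}M_q(\mathbb C)$, and put $\A_r=\A(B_r)$. Thus $\A_0$ is the algebra of the site $o$. The union $\A_{\loc}$ of these algebras consists of the \emph{local} elements. Its norm completion is denoted by $\A$. The group $G$ acts on $\A$ by permuting the tensor factors. Pointwise norm convergence makes the group $\Aut(\A)$ of $*$-automorphisms a topological group.

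A \emph{homogeneous cellular automaton} is an automorphism $\beta\in\Aut(\A)$ which commutes with $G$ and satisfies $\beta(\A_{\loc})=\A_{\loc}$. It has \emph{range at most $R$} if $\beta(\A_0)\subseteq\A_R$.

\subsection{Time evolutions}
A local self-adjoint element $h$ defines a derivation of $\A_{\loc}$ by
\[
\delta_h(a)=i\sum_{g\in G}[g(h),a].
\]
For $h\in\A_L$ and $a\in\A_m$, only the terms with $d(o,go)\leq m+L$ contribute. Therefore
\begin{equation}\label{eq:der}
\delta_h(a)\in\A_{m+2L},\qquad \|\delta_h(a)\|\leq 2sV(m+L)\|h\|\|a\|.
\end{equation}

An \emph{invariant interaction} is a family of self-adjoint elements $\Phi(Z)\in\A(Z)$, indexed by the non-empty finite sets, with $\Phi(gZ)=g(\Phi(Z))$ and $\sum_{Z\ni o}\|\Phi(Z)\|<\infty$. It defines $\delta_\Phi(a)=i\sum_Z[\Phi(Z),a]$ for local $a$. If $\Phi$ has finite range, then
\begin{equation}\label{eq:int}
\delta_\Phi=\delta_h\quad\text{for}\quad h=\sum_{Z\ni o}\frac{\Phi(Z)}{s|Z|}.
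\end{equation}

We use the following classical results. They are the existence of the dynamics, the Trotter--Kato theorem, Trotter's product formula and the Lieb--Robinson bound.

\begin{theorem}\label{thm:classical}
Let $h$ and $k$ be local and self-adjoint.
\begin{itemize}
\item[(a)] \cite[Theorem 6.2.4]{BR} The closure of $\delta_h$ generates a strongly continuous group $(\alpha^h_t)_{t\in\mathbb R}$ of automorphisms of $\A$. It is the limit of the finite volume evolutions.
\item[(b)] \cite[Theorem III.4.8]{EN} Let $\alpha^{(n)}$ and $\alpha$ be strongly continuous groups of automorphisms, with generators $\delta^{(n)}$ and $\delta$. Suppose that $\delta$ has a core which lies in the domain of each $\delta^{(n)}$ and on which $\delta^{(n)}\to\delta$ pointwise. Then $\alpha^{(n)}_t\to\alpha_t$ for each $t$.
\item[(c)] \cite[Corollary III.5.8]{EN} We have $(\alpha^h_{t/n}\alpha^k_{t/n})^n\to\alpha^{h+k}_t$.
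\item[(d)] \cite{LR,NS} Let $X=\Z^d$. There is an integer $v\geq1$, depending on $h$, such that the distance from $\alpha^h_t(a)$ to $\A_m$ is at most $ve^{v|t|-m}\|a\|$, for all $a\in\A_0$ and all $t$ and $m$.
\end{itemize}
\end{theorem}

\section{Commuting elements}\label{sec:comm}

The goal of this section is Theorem A. We first attach commuting elements to aperiodic patterns. Then we estimate the average of the remaining projection over a torus of layers.

\subsection{Layers and circuits}
\begin{definition}\label{def:commuting}
A local self-adjoint element $k$ is \emph{commuting} if $[k,g(k)]=0$ for all $g\in G$. In this case, each $\alpha_t^k$ is a \emph{layer}, with \emph{gates} $e^{itg(k)}$. The group $\C$ generated by the layers is the group of \emph{homogeneous circuits}.
\end{definition}

Let $k\in\A_L$ be commuting. In a finite volume evolution, the gates which do not meet the support of an observable cancel. So for $a\in\A_m$ we have
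\begin{equation}\label{eq:layer}
\alpha^k_t(a)=UaU^*\in\A_{m+2L},\qquad U=\prod_{d(o,go)\leq m+L}e^{itg(k)}.
\end{equation}
Hence homogeneous circuits are homogeneous cellular automata. Note also that a homogeneous cellular automaton sends commuting elements to commuting elements.

\subsection{Markers}
Fix $\rho\geq r_0$, and put
\[
W=B_{26\rho}\setminus B_{3\rho},\qquad \Gamma=\{g\in G: g\neq1,\ d(o,go)\leq29\rho\}.
\]

\begin{lemma}\label{lem:overlap}
For each $g\in\Gamma$, the set $W\cap g^{-1}W$ contains a ball of radius $\rho$.
\end{lemma}
\begin{proof}
Put $o'=g^{-1}o$. It suffices to find a vertex $y$ whose distances to $o$ and to $o'$ both lie in $[5\rho,25\rho]$. If $d(o,o')\geq10\rho$, take a middle vertex of a geodesic from $o$ to $o'$. Otherwise, take any $y$ with $d(o,y)=15\rho$.
\end{proof}

We label the standard basis of $\mathbb C^q$ by $\Z_q=\Z/q\Z$. For $u\in\Z_q^W$, define the unitary $T^u\in\A(W)$ by $T^u|v\rangle=|v+u\rangle$. The Fourier basis diagonalizes these unitaries. So there are mutually orthogonal projections $e_w\in\A(W)$, indexed by the \emph{patterns} $w\in\Z_q^W$, such that
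\[
T^u=\sum_w\exp\Big(\frac{2\pi i}{q}\sum_{x\in W}u(x)w(x)\Big)e_w .
\]
Here $e_w$ is the tensor product over $x\in W$ of the projections onto the Fourier vectors with labels $w(x)$.

A pattern $w$ is \emph{$g$-periodic} if $w(gx)=w(x)$ for all $x\in W\cap g^{-1}W$. It is a \emph{marker} if it is not $g$-periodic for any $g\in\Gamma$.

\begin{lemma}\label{lem:marker}
If $a\in\A_{3\rho}$ is self-adjoint and $w$ is a marker, then $ae_w$ is commuting.
\end{lemma}
\begin{proof}
The elements $a$ and $e_w$ have disjoint supports, so $ae_w=e_wa$ is self-adjoint.

Let $g\in\Gamma$. There is an $x\in W\cap g^{-1}W$ with $w(gx)\neq w(x)$. At the site $gx$, the projections $e_w$ and $g(e_w)$ then have orthogonal factors. Hence
\[
ae_w\cdot g(ae_w)=a\,e_w\,g(e_w)\,g(a)=0.
\]
Taking adjoints shows that the product in the other order vanishes too.

Now let $g\notin\Gamma$ and $g\neq1$. Then $B_{3\rho}\cap gB_{26\rho}$ and $gB_{3\rho}\cap B_{26\rho}$ are empty. So $a$ commutes with $g(a)$ and $g(e_w)$, and $g(a)$ commutes with $e_w$. Finally, $e_w$ and $g(e_w)$ commute, since both are diagonal in the Fourier basis.
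\end{proof}

Let $P$ be the sum of the $e_w$ such that $w$ is not a marker. Let $P_g$ be the sum of the $e_w$ such that $w$ is $g$-periodic. Let $H_g\subseteq\Z_q^W$ be the subgroup generated by the differences of indicator functions $1_x-1_{gx}$, for $x\in W\cap g^{-1}W$. The $g$-periodic patterns form the annihilator of $H_g$. Thus
\begin{equation}\label{eq:P}
0\leq P\leq\sum_{g\in\Gamma}P_g,\qquad P_g=\frac1{|H_g|}\sum_{u\in H_g}T^u.
\end{equation}

\subsection{Averaging over diagonal layers}
Let $\theta=(\theta_p)$ be a family of angles in $[0,2\pi]$, indexed by $p\in\Z_q^{B_\rho}$. The element
\[
f_\theta=\sum_p\theta_p|p\rangle\langle p|\in\A_\rho
\]
is diagonal in the standard basis, and hence commuting. Let $\gamma_\theta=\alpha_1^{f_\theta}$ be the corresponding layer. We write $\E$ for the average over independent uniformly distributed angles $\theta_p$.

\begin{proposition}\label{prop:average}
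We have
\[
\|\E\,\gamma_\theta(P)\|\leq s^2V(\rho)^{56}q^{-\kappa V(\rho)}.
\]
\end{proposition}
\begin{proof}
Put $\Gamma'=\{g'\in G: d(o,g'o)\leq27\rho\}$. For a configuration $v\in\Z_q^{B_{28\rho}}$ and $g'\in\Gamma'$, let $v_{g'}\in\Z_q^{B_\rho}$ be the function $x\mapsto v(g'x)$. Let $n_p(v)$ be the number of $g'\in\Gamma'$ with $v_{g'}=p$, and put $n(v)=(n_p(v))_p$.

By (\ref{eq:layer}), the restriction of $\gamma_\theta$ to $\A_{26\rho}$ is conjugation by the unitary
\[
|v\rangle\mapsto\exp\Big(i\sum_p\theta_pn_p(v)\Big)|v\rangle
\]
of $\A_{28\rho}$. The numbers $n_p(v)$ are integers. So for $b\in\A_{26\rho}$ we get
\[
\langle v'|\,\E\,\gamma_\theta(b)\,|v\rangle=
\begin{cases}
\langle v'|b|v\rangle&\text{if }n(v')=n(v),\\
0&\text{otherwise.}
\end{cases}
\]

Fix $g\in\Gamma$. By (\ref{eq:P}), the matrix $\E\,\gamma_\theta(P_g)$ is symmetric with non-negative entries. Its norm is therefore at most its largest column sum. The sum of the column $v$ is the probability that
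\begin{equation}\label{eq:event}
n(v+u)=n(v),
\end{equation}
where $u$ is uniformly distributed in $H_g$ and extended by zero outside $W$.

We now bound this probability. By Lemma~\ref{lem:overlap}, there is a ball $B(y,\rho)$ in $W\cap g^{-1}W$. Choose $g_0\in G$ with $g_0o=y$, and note that $g_0\in\Gamma'$. Choose $M\subseteq B(y,\rho)$ as in Lemma~\ref{lem:moved}. For $x\in M$, the element $1_x-1_{gx}$ of $H_g$ restricts to $1_x$ on $M$, because $gx\notin M$. So the restriction homomorphism $H_g\to\Z_q^M$ is surjective, and $u|_M$ is uniformly distributed. It follows that $(v+u)_{g_0}$ takes any given value with probability at most $q^{-|M|}$.

If (\ref{eq:event}) holds, then $(v+u)_{g_0}=v_{g'}$ for some $g'\in\Gamma'$. Hence (\ref{eq:event}) has probability at most $|\Gamma'|q^{-|M|}$, and
\[
\|\E\,\gamma_\theta(P_g)\|\leq|\Gamma'|\,q^{-\kappa V(\rho)}.
\]
The map $\E\,\gamma_\theta$ is positive. So (\ref{eq:P}) gives $\|\E\,\gamma_\theta(P)\|\leq|\Gamma||\Gamma'|q^{-\kappa V(\rho)}$. Finally, $|\Gamma||\Gamma'|\leq s^2V(\rho)^{29+27}$ by (\ref{eq:vol}).
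\end{proof}

\subsection{The approximation theorem}
\begin{theorem}\label{thm:A}
There are constants $C,c>0$, depending only on $X$ and $G$, with the following property. For $\rho\geq1$ and self-adjoint $h\in\A_\rho$, there are commuting elements $k_1,\dots,k_N\in\A_{28\rho}$ such that
\[
\Big\|h-\sum_{j=1}^Nk_j\Big\|\leq Ce^{-cV(\rho)}\|h\|,\qquad \|k_j\|\leq\|h\|,\qquad N\leq q^{3V(28\rho)}.
\]
\end{theorem}
\begin{proof}
Put $c=(\kappa\log2)/2$. If $C$ is large, the empty sum works for the finitely many $\rho<r_0$. So assume $\rho\geq r_0$.

By (\ref{eq:layer}), we have $\gamma_\theta^{-1}(h)\in\A_{3\rho}$. So for each marker $w$, the element $\gamma_\theta^{-1}(h)e_w$ is commuting, by Lemma~\ref{lem:marker}. Its image under $\gamma_\theta$ is $h\gamma_\theta(e_w)$. This is again commuting, it lies in $\A_{28\rho}$, and its norm is at most $\|h\|$.

Put $Q=\E\,\gamma_\theta(P)$. By Carath\'eodory's theorem, $Q$ is a convex combination $\sum_l\lambda_l\gamma_{\theta_l}(P)$ with at most $q^{2V(28\rho)}+1$ terms. The projections $e_w$ of the markers add up to $1-P$. Hence
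\[
h-hQ=\sum_l\ \sum_{w\text{ marker}}\lambda_l\,h\,\gamma_{\theta_l}(e_w).
\]
The right hand side has at most $(q^{2V(28\rho)}+1)q^{|W|}\leq q^{3V(28\rho)}$ terms. By Proposition~\ref{prop:average}, we have $\|Q\|\leq s^2V(\rho)^{56}e^{-2cV(\rho)}$, which is at most $Ce^{-cV(\rho)}$ for a suitable $C$.
\end{proof}

\section{Approximation of time evolutions}\label{sec:dyn}

We now pass from generators to automorphisms. Let $\overline\C$ be the closure of $\C$ in $\Aut(\A)$. It is a subgroup.

\subsection{Density}
\begin{theorem}\label{thm:B}
For each local self-adjoint $h$ and each $t\in\mathbb R$, we have $\alpha^h_t\in\overline\C$. More generally, let $\Phi$ be an invariant interaction such that the closure of $\delta_\Phi$ generates a strongly continuous group of automorphisms. Then this group is contained in $\overline\C$.
\end{theorem}
\begin{proof}
Let $\mathcal L$ be the set of local self-adjoint $h$ such that $\alpha^h_t\in\overline\C$ for all $t$. It contains the commuting elements, and it is closed under addition by Theorem~\ref{thm:classical}(c).

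Let $h$ be local and self-adjoint. For large $\rho$, let $k^{(\rho)}\in\mathcal L$ be the sum given by Theorem~\ref{thm:A}. For $a\in\A_m$, the estimates (\ref{eq:vol}) and (\ref{eq:der}) give
\[
\|\delta_h(a)-\delta_{k^{(\rho)}}(a)\|\leq2sC\,V(m)V(\rho)^{28}e^{-cV(\rho)}\|h\|\|a\|.
\]
This tends to zero as $\rho\to\infty$. By Theorem~\ref{thm:classical}(a) and (b), we obtain $h\in\mathcal L$.

For the second assertion, let $\Phi_n$ be the restriction of $\Phi$ to the sets of diameter at most $n$. Its evolution lies in $\overline\C$, by (\ref{eq:int}) and the first assertion. Moreover, $\delta_{\Phi_n}\to\delta_\Phi$ on the core $\A_{\loc}$. So Theorem~\ref{thm:classical}(b) applies again.
\end{proof}

\subsection{The overhead on the cubic lattice}
\begin{theorem}\label{thm:quant}
Let $X=\Z^d$, and let $h$ be local and self-adjoint. There is a constant $K$ with the following property. For each integer $T\geq2$ and each $t$ with $|t|\leq T$, there is a composition $\beta$ of at most $T^K$ layers, whose gates act on at most $K\log T$ sites, such that
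\[
\|\beta(a)-\alpha_t^h(a)\|\leq\|a\|/T\qquad\text{for all }a\in\A_0.
\]
\end{theorem}
\begin{proof}
It suffices to treat large $T$. The implied constants below depend only on $d$, $q$, $G$ and $h$. Let $\rho\geq1$ be minimal such that $h\in\A_\rho$ and $Ce^{-cV(\rho)}\leq T^{-2d-3}$, and put $L=28\rho$. Since $V(r)$ is comparable to $r^d$, we have $V(L)=O(\log T)$. Let $k=k_1+\dots+k_N$ be given by Theorem~\ref{thm:A}. Then $N=T^{O(1)}$. Put
\[
n=(N^2+1)T^{2d+4},\qquad \eta=t/n,\qquad S=\alpha^{k_1}_\eta\cdots\alpha^{k_N}_\eta,\qquad\beta=S^n.
\]
The number of layers and the size of the gates are as required.

We first compare $S$ with $\alpha^h_\eta$ on an element $b\in\A_m$. Write
\[
S(b)-b=\sum_j\alpha^{k_1}_\eta\cdots\alpha^{k_{j-1}}_\eta\big(\alpha_\eta^{k_j}(b)-b\big).
\]
By Taylor's formula, $\alpha_\eta^{k_j}(b)-b$ differs from $\eta\delta_{k_j}(b)$ by at most $\eta^2\|\delta_{k_j}^2(b)\|$. The automorphism in front of it moves $\delta_{k_j}(b)$ by at most $|\eta|\sum_{l<j}\|\delta_{k_l}\delta_{k_j}(b)\|$. Expanding $\alpha^h_\eta(b)$ as well, and using (\ref{eq:der}), we get
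\begin{align*}
\|S(b)-\alpha^h_\eta(b)\|&\leq|\eta|\,\|\delta_{k-h}(b)\|+\eta^2\|\delta_h^2(b)\|+\eta^2\sum_{l,j}\|\delta_{k_l}\delta_{k_j}(b)\|\\
&\leq O(1)\big(|\eta|T^{-2d-3}+\eta^2(N^2+1)\big)V(m+3L)^2\|b\|\\
&\leq O(1)\,n^{-1}T^{-2d-2}\,V(m+3L)^2\|b\|.
\end{align*}

Now let $a\in\A_0$ and $|t'|\leq T$. By Theorem~\ref{thm:classical}(d), we can write $\alpha^h_{t'}(a)=\sum_{j\geq0}b_j$ with $b_j\in\A_{vT+j}$ and $\|b_j\|=O(e^{-j})\|a\|$. We have $\sum_je^{-j}V(vT+j+3L)^2=O(T^{2d})$. Hence
\[
\|(S-\alpha^h_\eta)(\alpha^h_{t'}(a))\|=O(n^{-1}T^{-2})\|a\|.
\]
The identity $S^n-\alpha^h_t=\sum_{l=0}^{n-1}S^{n-1-l}(S-\alpha^h_\eta)\alpha^h_{l\eta}$ now yields $\|\beta(a)-\alpha^h_t(a)\|=O(T^{-2})\|a\|$.
\end{proof}

\subsection{Automorphisms with summable tails}
Call $a\in\A$ \emph{summable} if $a=\sum_{j\geq0}a_j$ with $a_j\in\A_j$ and $\sum_jV(j)\|a_j\|<\infty$. By (\ref{eq:vol}), the summable elements form a $*$-subalgebra which is stable under $G$. We view $\A\otimes\A$ as the spin system with $q^2$ states per site. The next proof uses the doubling trick of Arrighi--Nesme--Werner \cite{ANW}.

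\begin{corollary}\label{cor:stable}
Let $\alpha\in\Aut(\A)$ commute with $G$, and suppose that $\alpha(\A_0)$ consists of summable elements. Then $\alpha\otimes\alpha^{-1}$ is a limit of homogeneous circuits on $\A\otimes\A$.
\end{corollary}
\begin{proof}
Let $p$ be the projection onto the antisymmetric subspace of $\mathbb C^q\otimes\mathbb C^q$ at the site $o$. The layer $F=\alpha^p_{\pi/s}$ exchanges the two copies of $\A$. Put $\tilde\alpha=\alpha\otimes\mathrm{id}$ and $\beta_t=\tilde\alpha\,\alpha^p_t\,\tilde\alpha^{-1}$.

Let $D$ be the image of the local algebra under $\tilde\alpha$. It consists of summable elements, and it is a core for the generator of $(\beta_t)$. On $D$, this generator is $a\mapsto i\sum_g[g(k),a]$, where $k=\tilde\alpha(p)$. Choose summable expansions $k=\sum_jk_j$, with $k_j$ self-adjoint, and $a=\sum_la_l$. Then
\[
\sum_{g,j,l}\|[g(k_j),a_l]\|\leq2s\sum_{j,l}V(j)V(l)\|k_j\|\|a_l\|<\infty.
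\]
So $D$ lies in the domain of the closure of $\delta_{k_0+\dots+k_n}$, and these closures converge on $D$ to the generator of $(\beta_t)$. By Theorems~\ref{thm:classical}(b) and~\ref{thm:B}, each $\beta_t$ is a limit of homogeneous circuits. Hence so is $\beta_{\pi/s}F=\alpha\otimes\alpha^{-1}$.
\end{proof}

\section{An obstruction at bounded range}\label{sec:obs}

Here we take $X=\Z^d$, and $G=\Z^d$ is the group of translations. We construct a non-zero linear map which vanishes on all commuting elements, and we deduce Theorem C. The map wraps an observable onto a single site in two opposite orders. Wrapping onto large tori appears in \cite{SW}, and traces against cyclic permutations appear in \cite{KWC}. The comparison of long and short rings through a transfer operator is standard for matrix product operators, cf.~\cite{CPSV}.

\subsection{Ordered products}
Order $\Z^d$ lexicographically. Define linear maps $\mu_\pm:\A_{\loc}\to M_q(\mathbb C)$ as follows. If $y=y_0\otimes\dots\otimes y_n$ is an elementary tensor on sites $x_0<\dots<x_n$, put
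\[
\mu_+(y)=y_0y_1\cdots y_n,\qquad\mu_-(y)=y_n\cdots y_1y_0.
\]
Inserting identity factors does not change these values, so the maps are well defined. Put $\Lambda=\mu_+-\mu_-$.

For $b$ supported on $n+1$ sites and unit vectors $\xi,\zeta\in\mathbb C^q$, we have
\[
\langle\xi|\mu_+(b)|\zeta\rangle=\sum_{j_1,\dots,j_n\in\Z_q}\langle\xi,j_1,\dots,j_n|\,b\,|j_1,\dots,j_n,\zeta\rangle.
\]
So $\|\mu_+(b)\|\leq q^n\|b\|$, and likewise for $\mu_-$. In particular,
\begin{equation}\label{eq:Lambda}
\|\Lambda(b)\|\leq q^{V(R)}\|b\|\qquad\text{for }b\in\A_R.
\end{equation}

\begin{proposition}\label{prop:wrap}
If $u\in\A_{\loc}$ commutes with all its translates, then $\Lambda(u)=0$.
\end{proposition}
\begin{proof}
Assume first that $d=1$. Let $\tau$ be the translation by one site, and write $\A[a,b]$ for the algebra of an interval. We may assume that $u\in\A[0,n]$ with $n\geq1$. Fix a linear form $\varphi$ on $M_q(\mathbb C)$, and let $\varphi_I$ be the map which applies $\varphi$ at each site of $I$. For $y\in\A[0,n]$, define endomorphisms of the vector space $\A[0,n-1]$ by
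\[
R_y(b)=\tau^{-1}\varphi_{\{0\}}(by),\qquad L_y(b)=\tau^{-1}\varphi_{\{0\}}(yb).
\]

\medskip\noindent
\emph{Claim 1:} $\tr R_y=\varphi(\mu_-(y))$ and $\tr L_y=\varphi(\mu_+(y))$.

\smallskip
By linearity, we may assume $y=y_0\otimes\dots\otimes y_n$. Then
\[
R_y(b_0\otimes\dots\otimes b_{n-1})=\varphi(b_0y_0)\;b_1y_1\otimes\dots\otimes b_{n-1}y_{n-1}\otimes y_n.
\]
So the image of $R_y^n$ consists of multiples of
\[
z=(y_n\cdots y_1)\otimes(y_n\cdots y_2)\otimes\dots\otimes y_n,
\]
and $R_y(z)=\varphi(y_n\cdots y_0)z$. This gives the first formula when $z\neq0$. When $z=0$, both of its sides vanish. The second formula is proved in the same way.

\medskip\noindent
\emph{Claim 2:} $\tr R_u^N=\tr L_u^N$ for $N\geq3n$.

\smallskip
Put $Y=\prod_{j=0}^{N-1}\tau^j(u)$. The order of the factors does not matter, so
\[
R_u^N(b)=\tau^{-N}\varphi_{[0,N-1]}(bY),\qquad L_u^N(b)=\tau^{-N}\varphi_{[0,N-1]}(Yb).
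\]
Let $\mathcal B$ be the tensor product of copies of $M_q(\mathbb C)$ indexed by $\Z/N\Z$. Define linear maps $F_\pm:\A[0,N+n-1]\to\mathcal B$ on elementary tensors $\bigotimes y_j$ as follows. At a site $j$ with $n\leq j<N$, both maps put $y_j$. At a site $j$ with $0\leq j<n$, the map $F_+$ puts $y_jy_{N+j}$ and the map $F_-$ puts $y_{N+j}y_j$. If $Y$ is replaced by an elementary tensor, the two operators displayed above have rank at most one, and their traces can be read off. By linearity,
\[
\tr R_u^N=\varphi^{\otimes N}(F_-(Y)),\qquad\tr L_u^N=\varphi^{\otimes N}(F_+(Y)).
\]

Write $Y=Y_0Y_1Y_2$, where $Y_1$ collects the factors with $j<n$, where $Y_2$ collects those with $j\geq N-n$, and where $Y_0$ collects the rest. Then
\[
Y_0\in\A[n,N-1],\qquad Y_1\in\A[0,2n-1],\qquad Y_2\in\A[N-n,N+n-1],
\]
and the last two intervals are disjoint. On an interval of at most $N$ sites, reduction modulo $N$ defines an algebra homomorphism $b\mapsto\overline b$ to $\mathcal B$. Checking on elementary tensors, we find
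\[
F_+(Y)=\overline{Y_0}\;\overline{Y_1}\;\overline{Y_2},\qquad F_-(Y)=\overline{Y_0}\;\overline{Y_2}\;\overline{Y_1}.
\]
Now $Y_2$ and $\tau^{-N}(Y_2)$ have the same reduction. The elements $Y_1$ and $\tau^{-N}(Y_2)$ commute, being products of translates of $u$. Both are supported in $[-n,2n-1]$, which has $3n\leq N$ sites. So $\overline{Y_1}$ and $\overline{Y_2}$ commute, and Claim 2 follows.

\medskip
By Claim 2, the operators $R_u$ and $L_u$ have the same non-zero eigenvalues, counted with multiplicity. So they have the same trace. By Claim 1, we get $\varphi(\Lambda(u))=0$. Since $\varphi$ was arbitrary, this settles the case $d=1$.

For general $d$, let $u\in\A(Z)$ with $Z$ non-empty, and put $Z'=Z+(Z-Z)$. For a large integer $\ell$, the homomorphism $\pi:\Z^d\to\Z$ given by $\pi(x)=\sum_j\ell^{d-j}x_j$ is strictly increasing on $Z'$. It therefore defines an embedding $\pi_*$ of $\A(Z')$ into the algebra of the chain, which is compatible with $\mu_\pm$. If $\pi(Z)$ meets $\pi(Z)+j$, then $j=\pi(g)$ for some $g\in Z-Z$, and
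\[
[\pi_*u,\tau^j\pi_*u]=\pi_*[u,g(u)]=0.
\]
For all other $j$, the supports are disjoint. So $\pi_*u$ commutes with its translates, and $\Lambda(u)=\Lambda(\pi_*u)=0$.
\end{proof}

\subsection{Lower bounds}
Let $e$ be a standard basis vector of $\Z^d$. For a tensor $a\otimes b$ on the sites $0$ and $e$, we have $\Lambda(a\otimes b)=[a,b]$.

\begin{theorem}\label{thm:C}
Let $h\in\A(\{0,e\})$ be self-adjoint with $\Lambda(h)\neq0$, and let $R\geq1$.
\begin{itemize}
\item[(a)] If $k$ is a sum of commuting elements of $\A_R$, then
\[
\|h-k\|\geq q^{-V(R)}\|\Lambda(h)\|.
\]
\item[(b)] If $\beta$ is a homogeneous cellular automaton of range at most $R$, then for all $z\in\A_0$ and $t\in\mathbb R$ we have
\[
\|\beta(z)-z-t\delta_h(z)\|\geq|t|\,q^{-V(R)}\|[\Lambda(h),z]\|.
\]
\item[(c)] There is no family $(\beta_t)$ of homogeneous cellular automata of bounded range such that $\|\beta_t(z)-\alpha^h_t(z)\|=o(t)$ as $t\to0$, for all $z\in\A_0$.
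\end{itemize}
\end{theorem}
\begin{proof}
(a) By Proposition~\ref{prop:wrap}, we have $\Lambda(h-k)=\Lambda(h)$. Now apply (\ref{eq:Lambda}).

(b) The elements $z$ and $\beta(z)$ commute with their translates. So $\Lambda$ vanishes on both. A summand $a\otimes b$ of $h$ contributes to $\delta_h(z)$ the term $i[a,z]\otimes b$ on the sites $0,e$ and the term $ia\otimes[b,z]$ on the sites $-e,0$. The value of $\Lambda$ on their sum is
\[
i\big([a,z]b+a[b,z]\big)-i\big(b[a,z]+[b,z]a\big)=i[[a,b],z].
\]
By linearity, $\Lambda(\delta_h(z))=i[\Lambda(h),z]$. Now apply (\ref{eq:Lambda}) to $\beta(z)-z-t\delta_h(z)\in\A_R$.

(c) The matrix $\Lambda(h)$ is non-zero, and it has trace zero because it is a sum of commutators. So there is a $z$ with $[\Lambda(h),z]\neq0$. Since $\alpha_t^h(z)=z+t\delta_h(z)+o(t)$, the assertion follows from (b).
\end{proof}

\section{Examples}\label{sec:ex}

Both examples concern the qubit chain, so $q=2$ and $X=G=\Z$. We write $\sigma^1,\sigma^2,\sigma^3$ for the Pauli matrices.

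\begin{example}
Up to a scalar and a translation of its one-site terms, a nearest neighbour interaction has the form
\[
h=\sum_{j,l}J_{jl}\,\sigma^j\otimes\sigma^l+\sum_jm_j\,\sigma^j\otimes1
\]
with real coefficients. We have $\Lambda(h)=\sum_{j,l}J_{jl}[\sigma^j,\sigma^l]$, which vanishes if and only if $J$ is symmetric.

If $J$ is symmetric, we can diagonalize it. This writes $h$ as the sum of a one-site term and of three terms $\lambda\,a\otimes a$ with $a$ self-adjoint. Each of these is commuting. So the evolution of $h$ agrees to first order with a family of circuits with four layers.

If $J$ is not symmetric, then by Theorem~\ref{thm:C} no family of homogeneous automata of bounded range has this property. The basic case is the Dzyaloshinskii--Moriya interaction $\sigma^1\otimes\sigma^2-\sigma^2\otimes\sigma^1$. Its evolution is nevertheless a limit of homogeneous circuits, by Theorem~\ref{thm:B}. By Theorems~\ref{thm:A} and~\ref{thm:C}(a), the least $R$ for which this interaction lies within $\varepsilon$ of a sum of commuting elements of $\A_R$ is of order $\log(1/\varepsilon)$.
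\end{example}

\begin{example}
We explain why Theorem~\ref{thm:B} is consistent with Meyer's result. Put $\sigma^+=|1\rangle\langle0|$ and $\sigma^-=|0\rangle\langle1|$, and let $h=\sigma^+\otimes\sigma^-+\sigma^-\otimes\sigma^+$. Let $\omega$ be the product state with $|0\rangle$ at each site. The evolution $\alpha^h$ fixes $\omega$ and conserves the particle number. On the one-particle space $\ell^2(\Z)$, it acts as the Fourier multiplier $e^{2it\cos\xi}$. With $\sigma^\pm$ placed at the site $0$, we get
\[
\omega\big(\sigma^-\alpha^h_t(\sigma^+)\big)=\frac1{2\pi}\int_0^{2\pi}e^{2it\cos\xi}\,d\xi .
\]
For small $t\neq0$, the modulus of this number lies strictly between $0$ and $1$.

Let $\beta$ be a homogeneous cellular automaton which fixes $\omega$ and conserves the particle number. It induces a banded unitary on $\ell^2(\Z)$ which commutes with the shift. By \cite{Me}, the modulus of $\omega(\sigma^-\beta(\sigma^+))$ is $0$ or $1$. So such automata cannot approximate $\alpha^h_t$ for small $t\neq0$. Thus the approximating circuits of Theorem~\ref{thm:B} keep all the spatial symmetries, but in general they cannot be required to keep the vacuum and the particle number as well.
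\end{example}

\end{document}
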